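\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{exam}[lemma]{\normalfont\scshape Example}
\newtheorem{rem}[lemma]{\normalfont\scshape Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfU}{\bm{U}}
\newcommand{\bfX}{\bm{X}}
\newcommand{\bfY}{\bm{Y}}
\newcommand{\bfZ}{\bm{Z}}
\newcommand{\bfeta}{\bm{\eta}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks[4]

\begin{document}

\title[Sharp Bounds for Sojourn Times]{Sharp Uniform Bounds for Sojourn Times\\ and the Fragility Index}
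\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk and Hofmann computed the limit of the conditional mean sojourn time above a high threshold of a continuous process whose copula process lies in the functional domain of attraction of a max-stable process. We show that the whole sojourn time distribution is approximated uniformly over all threshold functions and all sampling measures, and that this property characterizes the domain of attraction. On the way we solve their open problem on the uniformity of the domain of attraction condition.

We also determine the optimal rate of convergence in the Wasserstein distance. If $\rho$ is the remainder in the domain of attraction condition and $m$ the generator constant, then the error for a constant threshold is at most $\bigl(\frac{\pi^2}{2m}\sqrt{1-1/m}+o(1)\bigr)/\log(1/\rho)$, and this constant is best possible for every $m>1$. An example shows that the functional domain of attraction is strictly larger than the one defined by weak convergence.
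\end{abstract}

\maketitle

\section{Introduction}

Let $\bfY=(Y_t)_{t\in[0,1]}$ be a sample continuous process whose margins have continuous distribution functions (df) $F_t$. Given a Borel probability measure $\mu$ on $[0,1]$ and a Borel threshold function $s$, the object of this paper is the sojourn time
\[
S:=\int 1(Y_t>s(t))\,\mu(dt),
\]
conditional on $S>0$. Lebesgue measure $\lambda$ gives the usual sojourn time. If the threshold is constant and $\mu$ is uniform on $\set{1/n,\dots,n/n}$, then $FI_n(s):=nE(S\mid S>0)$ is the \textit{fragility index} of level $s$, whose limit in $s$ goes back to Geluk et al.\ \cite{gelhv07}.

Falk and Hofmann \cite[Theorem 3.2]{fh12} considered identical margins $F$ and a constant threshold. They proved that if the copula process of $\bfY$ is in the functional domain of attraction of a max-stable process with generator constant $m$, then
\begin{equation}\label{eq:FH}
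\lim_{n\to\infty}\lim_{s\nearrow\omega(F)}\frac{FI_n(s)}n=\lim_{s\nearrow\omega(F)}\lim_{n\to\infty}\frac{FI_n(s)}n=\lim_{s\nearrow\omega(F)}E(S\mid S>0)=\frac1m,
\end{equation}
where $\omega(F)$ is the upper endpoint of $F$ and $\mu=\lambda$ in the third limit. They also found the limit distribution of $S$ for $\mu=\lambda$ and a threshold function of fixed shape \cite[Proposition 4.4]{fh12}. For a fixed finite grid, the limit distribution is due to Falk and Tichy \cite{ft12}, who allow different margins. When normalized maxima converge weakly in $C[0,1]$, such limits can also be derived from the peaks-over-threshold theorems of Ferreira and de Haan \cite{fdh14} and Dombry and Ribatet \cite{dr15}. For Gaussian and related processes, whose sojourn times must be rescaled, see Berman \cite{berm82} and D\c{e}bicki et al.\ \cite{dhlm23}.

We replace \eqref{eq:FH} by an inequality that is valid for all margins, thresholds and measures $\mu$. Let $G$ be the conditional distribution of $S$, let $H$ be its counterpart for a generalized Pareto process, and let $\alpha$ be the mean of $H$; in the setting of \eqref{eq:FH} we have $\alpha=1/m$. If the uniform remainder $\rho$ in the domain of attraction condition is at most $e^{-L}$ with $L\ge2$, then the Wasserstein distance satisfies
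\begin{equation}\label{eq:main}
d_W(G,H)\le\alpha\left(\frac{\pi^2}2\,\frac{\sqrt{1-\alpha}}L+C\,\frac{\log L}{L^2}\right)
\end{equation}
with an absolute constant $C$. The leading term is best possible for each $\alpha\in(0,1)$. For one fixed process the error is $o(1/L)$, and this cannot be improved either. In particular, a polynomial rate for $\rho$ yields only a logarithmic rate for the sojourn time distribution.

Whether the functional domain of attraction condition forces $\rho\to0$ was posed as an open problem in \cite[Section 2.3]{fh12}. We prove that it does. Consequently, $n$ and $s$ in \eqref{eq:FH} may increase jointly in any manner, and uniform convergence of sojourn times is necessary and sufficient for the domain of attraction condition. Weak convergence in $C[0,1]$ is not available for the proofs: we show that it is a strictly stronger assumption, which answers a question of Aulbach et al.\ \cite[Section 2]{afhz15}.

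Like \cite{berm82} and \cite{fh12}, we approach $S$ through its moments. It is known that an error $\rho$ in the moments of a distribution on an interval causes a Wasserstein error of order $1/\log(1/\rho)$; see Kong and Valiant \cite{kv17} for the upper bound and Jin et al.\ \cite{jmss23} for the lower bound. What \eqref{eq:main} adds to this principle is the exact constant and an error relative to $\alpha$. The latter matters for different margins, where $\alpha$ may tend to zero as the threshold increases.

The plan is as follows. Section \ref{sec:prelim} sets up the framework and proves the uniformity of the domain of attraction condition. Section \ref{sec:mean} treats the mean sojourn time and the fragility index. Inequality \eqref{eq:main} is established in Section \ref{sec:dist} and its optimality in Section \ref{sec:opt}. Section \ref{sec:exc} separates the two domains of attraction and shows that the results do not extend to excursion times.

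Processes are set in bold face, and inequalities between functions are understood pointwise. The letter $C$ denotes absolute constants that may change from line to line.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Max-stable Processes and Copula Processes}

We use the framework of \cite{afh13,fh12}. A \textit{generator} is a nonnegative continuous process $\bfZ=(Z_t)_{t\in[0,1]}$ with $E(Z_t)=1$ for all $t$ and finite \textit{generator constant} $m:=E(\sup_tZ_t)$. Its \textit{$D$-norm}
\[
\norm f_D:=E\Bigl(\sup_{t\in[0,1]}\abs{f(t)}Z_t\Bigr)
\]
is defined for every bounded function $f$ and satisfies $\norm f_\infty\le\norm f_D\le m\norm f_\infty$. Let $E[0,1]$ be the space of bounded functions with finitely many discontinuities. The \textit{standard max-stable process} (MSP) with generator $\bfZ$ is the continuous process $\bfeta$ with $P(\bfeta\le f)=\exp(-\norm f_D)$ for all nonpositive $f\in E[0,1]$.

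The \textit{copula process} of $\bfY$ is $\bfU:=(F_t(Y_t))_{t\in[0,1]}$. Its margins are uniform. Its paths are continuous, because $t\mapsto F_t$ is weakly continuous and hence, by P\'olya's theorem, continuous in the sup-norm. For an arbitrary function $g:[0,1]\to[0,1]$ put
\[
p(g):=P\bigl(U_t>1-g(t)\text{ for some }t\in[0,1]\bigr).
\]
No measurability of $g$ is needed, as the paths in question form an open subset of $C[0,1]$. The process $\bfU$ is in the \textit{functional domain of attraction} of $\bfeta$, written $\bfU\in\mathcal D(\bfeta)$, if $P(n(\bfU-1)\le f)^n\to P(\bfeta\le f)$ for all nonpositive $f\in E[0,1]$. By \cite[Proposition 2.4]{fh12} this means that
\begin{equation}\label{eq:doa}
\lim_{c\downarrow0}\frac{p(cf)}c=\norm f_D
\end{equation}
for each nonnegative $f\in E[0,1]$.

\subsection{Uniformity of the Domain of Attraction Condition}

For any copula process $\bfU$ and any generator $\bfZ$ define the \textit{uniform remainder}
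\[
\rho(c):=\sup\set{\frac{\abs{p(g)-\norm g_D}}{\norm g_\infty}:\ 0\le g\le c,\ g\not\equiv0},\qquad 0<c\le1,
\]
and $\rho(0):=0$. The supremum is unchanged if only finitely supported $g$ are admitted; this follows by monotone convergence along a countable dense subset of the graph of $g$. Thus, the open problem in \cite[Section 2.3]{fh12} asks whether $\bfU\in\mathcal D(\bfeta)$ implies $\rho(c)\to0$. Likewise, $\rho(c)=O(c^\delta)$ says that $\bfU-1$ is in a spectral $\delta$-neighborhood of a generalized Pareto process in the sense of \cite{afhz15}.

\begin{theorem}\label{thm:unif}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\bfU\in\mathcal D(\bfeta)$;
\item[(ii)] \eqref{eq:doa} holds for every Lipschitz function $f:[0,1]\to[0,1]$;
\item[(iii)] $\rho(c)\to0$ as $c\downarrow0$.
\end{itemize}
\end{theorem}

\begin{proof}
Only (ii)$\Rightarrow$(iii) requires an argument. Let $\mathcal L_R$ be the set of functions $f:[0,1]\to[0,1]$ with Lipschitz constant at most $R$, and put
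\[
r_R(c):=\sup_{f\in\mathcal L_R}\abs{\frac{p(cf)}c-\norm f_D},\qquad
\osc(\delta):=E\Bigl(\sup_{\abs{t-t'}\le\delta}\abs{Z_t-Z_{t'}}\Bigr).
\]
Dominated convergence gives $\osc(\delta)\to0$ as $\delta\downarrow0$. By the Arzel\`a--Ascoli theorem, $\mathcal L_R$ has a finite $\eps$-net in the sup-norm. Each $f\in\mathcal L_R$ lies between $(f_0-\eps)_+$ and $\min(f_0+\eps,1)$ for some $f_0$ in the net, and the $D$-norms of these two functions differ by at most $2m\eps$. Since $p$ is monotone, (ii) implies $r_R(c)\to0$ as $c\downarrow0$ for each $R$.

Now let $f:[0,1]\to[0,1]$ be arbitrary. The function
\[
f^R(t):=\sup_{t'\in[0,1]}\bigl(f(t')-R\abs{t-t'}\bigr)_+
\]
belongs to $\mathcal L_R$ and dominates $f$. Only points with $\abs{t-t'}\le1/R$ contribute to the supremum, so $\norm{f^R}_D\le\norm f_D+\osc(1/R)$. Hence
\begin{equation}\label{eq:upper}
\frac{p(cf)}c\le\frac{p(cf^R)}c\le\norm f_D+\Delta,\qquad\Delta:=\osc(1/R)+r_R(c).
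\end{equation}

The lower bound exploits the uniform margins. Divide $[0,1]$ into $N$ intervals of length $1/N$, and choose in the $i$-th interval a point $t_i$ at which $f$ is within $1/N$ of its supremum over that interval. With $f_i:=f(t_i)1_{\set{t_i}}$ we have
\[
\norm f_D\le\Bigl\Vert\max_{i\le N}f_i\Bigr\Vert_D+\osc(1/N)+\frac mN.
\]
Let $A_i\subset A_i^R$ be the events whose probabilities define $p(cf_i)$ and $p(cf_i^R)$. Then $P(A_i)=cf(t_i)=c\norm{f_i}_D$ exactly. Inequality \eqref{eq:upper} for $f_i$ therefore gives $P(A_i^R\setminus A_i)\le c\Delta$. As $\max_if_i^R\in\mathcal L_R$, we obtain
\begin{align*}
\frac{p(cf)}c\ge\frac1cP\Bigl(\bigcup_{i\le N}A_i\Bigr)
&\ge\frac1c\,p\Bigl(c\max_{i\le N}f_i^R\Bigr)-N\Delta\\
&\ge\norm f_D-\osc(1/N)-\frac mN-(N+1)\Delta.
\end{align*}
None of the error terms depends on $f$. Letting first $c\downarrow0$, then $R\to\infty$ and finally $N\to\infty$, we see that \eqref{eq:doa} holds uniformly over all $f:[0,1]\to[0,1]$. Taking $f=g/\norm g_\infty$ and $c=\norm g_\infty$ yields (iii).
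\end{proof}

\section{Mean Sojourn Times and the Fragility Index}\label{sec:mean}

We describe a threshold $s$ by its exceedance probabilities $g(t):=1-F_t(s(t))$. By Fubini's theorem, almost surely,
\[
S=\mu(A),\qquad A:=\set{t:\,U_t>1-g(t)}.
\]
From now on $g:[0,1]\to[0,1]$ is any Borel function with $I:=\int g\,d\mu>0$. We call its $\mu$-essential supremum $c$ the \textit{level} of the pair $(\mu,g)$. After a change on a $\mu$-null set we may assume that $g\le c$ everywhere.

Let $P^*$ be the product of the distribution of $\bfZ$ and Lebesgue measure in a variable $u\in(0,\infty)$, and write $E^*$ for the integral with respect to $P^*$. Put
\[
S^*:=\mu(A^*),\qquad A^*:=\set{t:\,g(t)Z_t>u}.
\]
Then $E(S)=E^*(S^*)=I$, and
\[
M:=P^*(S^*>0)=E\Bigl(\esssup_t g(t)Z_t\Bigr)\in[c,mc],
\]
with the essential supremum taken with respect to $\mu$. For the bound $M\ge c$, average $g(t)Z_t$ over the set $\set{g>c-\eps}$. We define
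\[
G:=P(S\in\cdot\mid S>0),\qquad H:=\frac{P^*(S^*\in\cdot\,,\ S^*>0)}M,\qquad\alpha:=\frac IM.
\]
Thus $\alpha\in(0,1]$ is the mean of $H$. Neither $H$ nor $\alpha$ changes when $g$ is multiplied by a constant. For $\mu=\lambda$, the distribution $H$ is the sojourn time distribution of the generalized Pareto process found in \cite[Lemma 4.1]{fh12}.

The following auxiliary result links sojourn times to the remainder $\rho$.

\begin{lemma}\label{lem:mom}
If $g\le x\le1$, then we have for all $k\in\N$
\[
\abs{E\bigl(1-(1-S)^k\bigr)-E^*\bigl(1-(1-S^*)^k\bigr)}\le x\rho(x).
\]
This remains true if $I=0$. Moreover,
\begin{equation}\label{eq:pos}
\abs{\frac{P(S>0)}M-1}\le\rho(c).
\end{equation}
\end{lemma}

\begin{proof}
For each finite set $B\subset[0,1]$,
\begin{equation}\label{eq:hit}
\abs{P(A\cap B\ne\emptyset)-P^*(A^*\cap B\ne\emptyset)}=\bigl|p(g1_B)-\norm{g1_B}_D\bigr|\le x\rho(x).
\end{equation}
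Take $B=\set{t_1,\dots,t_k}$ and integrate with respect to the product measure $\mu^k$. This gives the first assertion. With $x=c$ and $k\to\infty$ we get $\abs{P(S>0)-M}\le c\rho(c)\le M\rho(c)$.
\end{proof}

\begin{theorem}\label{thm:mean}
For every pair $(\mu,g)$ of level $c$,
\begin{equation}\label{eq:mean}
\abs{\frac\alpha{E(S\mid S>0)}-1}\le\rho(c).
\end{equation}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\bfU\in\mathcal D(\bfeta)$;
\item[(ii)] $E(S\mid S>0)/\alpha\to1$ as $c\downarrow0$, uniformly over all pairs $(\mu,g)$ of level $c$;
\item[(iii)] for each Lipschitz function $f:[0,1]\to[0,1]$, $f\not\equiv0$, the sojourn time with $\mu=\lambda$ and $g=cf$ satisfies
\[
\lim_{c\downarrow0}E(S\mid S>0)=\frac{\int_0^1f(t)\,dt}{\norm f_D}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
As $E(S\mid S>0)=I/P(S>0)$, inequality \eqref{eq:mean} is \eqref{eq:pos}. Theorem \ref{thm:unif} then gives (i)$\Rightarrow$(ii). In the situation of (iii) the sets $A$ and $A^*$ are open in $[0,1]$, so that $P(S>0)=p(cf)$ and $M=c\norm f_D$. Hence (ii) implies (iii), and (iii) is condition (ii) of Theorem \ref{thm:unif}.
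\end{proof}

\begin{cor}
Suppose that the margins have the same df $F$, and put $m_n:=E(\max_{1\le i\le n}Z_{i/n})$. Then
\[
\sup_{n\in\N}\abs{\frac n{m_nFI_n(s)}-1}\le\rho(1-F(s)),\qquad s<\omega(F).
\]
If $\bfU\in\mathcal D(\bfeta)$, then $FI_n(s)/n\to1/m$ as $n\to\infty$ and $s\nearrow\omega(F)$ jointly.
\end{cor}

\begin{proof}
Apply \eqref{eq:mean} with $g\equiv1-F(s)$ and $\mu$ uniform on the grid, so that $\alpha=1/m_n$. Dominated convergence gives $m_n\to m$.
\end{proof}

\section{Sojourn Time Distribution}\label{sec:dist}

In this section we bound the Wasserstein distance
\[
d_W(G,H)=\sup_{h\in\mathcal H}\abs{\int h\,dG-\int h\,dH},
\]
where $\mathcal H$ is the set of all $h\in C^1[0,1]$ with $h(0)=0$ and $\abs{h'}\le1$. In view of Lemma \ref{lem:mom} we want to approximate $h(y)$ by power series in $1-y$ with a controlled sum of coefficients. The appropriate substitution is
\[
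y=\ell(u):=\frac1{\cosh^2u},\qquad1-\ell=\tanh^2,\qquad\ell'=-2\ell\tanh,
\]
because $\tanh$ maps the strip $\abs{\operatorname{Im}u}<\pi/4$ conformally onto the unit disc. We need two analytic lemmas. The first is a weighted form of the Bohr--Favard inequality and uses the extremal kernel of Sz.-Nagy \cite{nagy53}.

\begin{lemma}\label{lem:favard}
Let $h\in\mathcal H$ and $\sigma\ge2$. There is an even entire function $\Phi$, real on $\R$, such that $\abs{\Phi^{(j)}(u+ib)}\le5\sigma^je^{\sigma\abs b}$ for $u,b\in\R$, $j\ge0$, and
\[
\abs{\frac{h(\ell(u))}{\ell(u)}-\Phi(u)}\le\frac\pi\sigma\abs{\tanh u}+C\frac{\log\sigma}{\sigma^2},\qquad u\in\R.
\]
\end{lemma}

\begin{proof}
The odd function
\[
K(v):=\frac{\sin v}2\int_0^\infty e^{-\abs vx}\tanh\Bigl(\frac{\pi x}2\Bigr)\,dx,\qquad v\ne0,
\]
satisfies $\abs{K(v)}\le\min(1,v^{-2})$. From $\int_0^\infty\abs{\sin v}e^{-vx}\,dv=\coth(\pi x/2)/(1+x^2)$ we get $\int_\R\abs K=\pi/2$. The expansion $\tanh(\pi x/2)=(4/\pi)\sum_{n=1,3,\dots}x/(x^2+n^2)$ yields for $\xi\ge1$
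\begin{align*}
\int_\R K(v)\sin(\xi v)\,dv
&=\frac12\int_0^\infty\tanh\Bigl(\frac{\pi x}2\Bigr)\left(\frac x{x^2+(\xi-1)^2}-\frac x{x^2+(\xi+1)^2}\right)dx\\
&=\sum_{n=1,3,\dots}\left(\frac1{n+\xi-1}-\frac1{n+\xi+1}\right)=\frac1\xi.
\end{align*}
Hence $K_\sigma(v):=K(\sigma v)$ has Fourier transform $\int K_\sigma(v)e^{-i\xi v}\,dv=1/(i\xi)$ for $\abs\xi\ge\sigma$, and
\begin{equation}\label{eq:kernel}
\int K_\sigma=0,\qquad\int\abs{K_\sigma}=\frac\pi{2\sigma},\qquad\int\abs{K_\sigma(v)}\min(\abs v,1)\,dv\le C\frac{\log\sigma}{\sigma^2}.
\end{equation}

The function $\phi:=h(\ell)/\ell$ is even and $\abs\phi\le1$. Its derivative is $\phi'=\chi_1+\chi_2$ with $\chi_1:=-2h'(\ell)\tanh$ and $\chi_2:=2\phi\tanh$, so $\abs{\phi'}\le4$. Put $\Phi:=\phi-K_\sigma*\phi'$. This function is even and bounded by $1+\pi\le5$. If $\zeta$ is a Schwartz function whose Fourier transform vanishes on $[-\sigma,\sigma]$, then $K_\sigma*\zeta'=\zeta$ and thus $\Phi*\zeta=0$. The spectrum of $\Phi$ is therefore contained in $[-\sigma,\sigma]$. By the Paley--Wiener--Schwartz theorem, $\Phi$ is entire of exponential type at most $\sigma$. The bounds on $\Phi^{(j)}$ are then the Phragm\'en--Lindel\"of and Bernstein inequalities \cite[Theorems 6.2.4 and 11.1.2]{boas54}.

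Finally, we have
\begin{align*}
\abs{\chi_1(u-v)}&\le2\abs{\tanh u}+4\min(\abs v,1),\\
\abs{\chi_2(u-v)-\chi_2(u)}&\le10\min(\abs v,1).
\end{align*}
Together with \eqref{eq:kernel} this gives the asserted bound for $\phi-\Phi=K_\sigma*\chi_1+K_\sigma*\chi_2$.
\end{proof}

The second lemma splits the approximation into pieces $\Psi_v$, each of which is concentrated on sojourn times of order $e^{-2v}$.

\begin{lemma}\label{lem:pieces}
Let $h\in\mathcal H$ and $\sigma\ge2$. There are functions $\Psi_v(y)$, jointly continuous in $v\ge0$ and $y\in[0,1]$, with the following properties.
\begin{itemize}
\item[(a)] We have $\int_0^\infty\abs{\Psi_v(y)}\,dv\le5y$, and $\Psi:=\int_0^\infty\Psi_v\,dv$ satisfies
\[
\abs{h(y)-\Psi(y)}\le\frac\pi\sigma\,y\sqrt{1-y}+C\frac{\log\sigma}{\sigma^2}\,y.
\]
\item[(b)] $\Psi_v(y)=\sum_{k\ge1}a_{k,v}\bigl(1-(1-y)^k\bigr)$, where $\sum_{k\ge1}\abs{a_{k,v}}\le C\sigma e^{\pi\sigma/4-2v}$.
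\item[(c)] If $\theta>0$, $z\in[0,1]$, and $v\mapsto z_v\in[0,z]$ is measurable with $z-z_v\le\theta e^{-2v}$, then
\[
\int_0^\infty\abs{\Psi_v(z)-\Psi_v(z_v)}\,dv\le C\sigma^2\sqrt\theta\,z.
\]
\end{itemize}
\end{lemma}

\begin{proof}
With $\Phi$ from Lemma \ref{lem:favard} define the even entire functions
\[
\Phi_v(u):=\Phi(u)\,\frac{e^{-(u-v)^2}+e^{-(u+v)^2}}{\sqrt\pi},
\]
and put $\Psi_v(\ell(u)):=\ell(u)\Phi_v(u)$ for $u\in\R$, and $\Psi_v(0):=0$. The Gaussian factor integrates to one over $v\ge0$, which proves (a).

For $u\in\R$, $\abs b\le\pi/4$ and $j=0,1,2$ we have
\begin{equation}\label{eq:Phiv}
\abs{\Phi_v^{(j)}(u+ib)}\le C\sigma^je^{\sigma\abs b}e^{-3\abs{\abs u-v}},\qquad\abs{\ell(u+ib)}+\abs{\ell'(u+ib)}\le Ce^{-2\abs u}.
\end{equation}
Thus $q(z):=(\ell\Phi_v)(\artanh z)$ is even and analytic in the unit disc, and it extends continuously to the closed disc with $q(\pm1)=0$. On the unit circle it is smooth except at $\pm1$, and its total variation is
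\[
V=\sum_\pm\int_\R\abs{(\ell\Phi_v)'(u\pm i\pi/4)}\,du\le C\sigma e^{\pi\sigma/4-2v}.
\]
In particular, $q$ is absolutely continuous on the circle. For such a function, Hardy's inequality states that the Taylor coefficients satisfy $\sum_{n\ge1}\abs{q_n}\le V/2$; see \cite[Theorem 3.11 and the corollary to Theorem 3.15]{duren70}. Since $\Psi_v(y)=q(\sqrt{1-y})-q(1)$, part (b) follows with $a_{k,v}=-q_{2k}$.

For $u>0$ we have
\[
\Psi_v'(\ell(u))=\Phi_v(u)-\frac{\Phi_v'(u)}{2\tanh u}.
\]
As $\Phi_v'(0)=0$, we can use $\abs{\Phi_v'(u)}\le u\max_{[0,1]}\abs{\Phi_v''}$ when $u\le1$. So \eqref{eq:Phiv} gives $\abs{\Psi_v'(\ell(u))}\le C\sigma^2e^{-3\abs{u-v}}$ for all $u>0$. Because $e^{-u}\le\sqrt{\ell(u)}$, this implies
\[
\int_0^\infty e^{-v}\abs{\Psi_v'(y)}\,dv\le C\sigma^2\sqrt y,\qquad0<y<1.
\]
For $y\in[z_v,z)$ we have $1\le e^{-v}\sqrt{\theta/(z-y)}$. The integral in (c) is, consequently, at most
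\[
\int_0^z\sqrt{\frac\theta{z-y}}\int_0^\infty e^{-v}\abs{\Psi_v'(y)}\,dv\,dy\le C\sigma^2\sqrt\theta\int_0^z\sqrt{\frac y{z-y}}\,dy,
\]
and the last integral equals $\pi z/2$.
\end{proof}

We can now prove the main result. It assumes no domain of attraction condition, and its constant depends on none of $\bfY$, $\bfZ$, $\mu$ and $g$.

\begin{theorem}\label{thm:main}
Let $(\mu,g)$ be a pair of level $c$, and suppose that $\rho(c)\le e^{-L}$ with $L\ge2$. Then
\[
d_W(G,H)\le\alpha\left(\frac{\pi^2}2\,\frac{\sqrt{1-\alpha}}L+C\,\frac{\log L}{L^2}\right).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:mean} the mean of $G$ lies between $\alpha-e^{-L}$ and $2\alpha$. In particular $d_W(G,H)\le3\alpha$, and we may assume that $L$ exceeds a large absolute constant. Fix $h\in\mathcal H$ and apply Lemma \ref{lem:pieces} with
\[
\sigma:=\frac4\pi(L-11\log L),\qquad\theta:=\sigma^{-8}.
\]

For each piece $\Psi_v$ we first remove a small set on which $g$ is large. Let $g^\downarrow(r):=\inf\set{x\ge0:\,\mu(g>x)\le r}$ be the decreasing rearrangement of $g$, so that $g^\downarrow\le c$ and $\int_0^1g^\downarrow(r)\,dr=I$. Put $x_v:=g^\downarrow(\theta e^{-2v})$, and let $S_v$, $S_v^*$ be defined as $S$, $S^*$ with $g$ replaced by $g1(g\le x_v)$. Then $S-S_v$ and $S^*-S_v^*$ are nonnegative and at most $\mu(g>x_v)\le\theta e^{-2v}$. Part (c) of Lemma \ref{lem:pieces} gives
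\[
\int_0^\infty\Bigl(E\abs{\Psi_v(S)-\Psi_v(S_v)}+E^*\abs{\Psi_v(S^*)-\Psi_v(S_v^*)}\Bigr)\,dv\le C\sigma^2\sqrt\theta\,I.
\]
Part (b) and Lemma \ref{lem:mom} with $x=x_v$ give
\[
\abs{E\Psi_v(S_v)-E^*\Psi_v(S_v^*)}\le C\sigma e^{\pi\sigma/4-L}\,e^{-2v}x_v,
\]
where $\int_0^\infty e^{-2v}x_v\,dv=(2\theta)^{-1}\int_0^\theta g^\downarrow(r)\,dr\le I/\theta$. Adding these bounds, we obtain
\[
\abs{E\Psi(S)-E^*\Psi(S^*)}\le CI\bigl(\sigma^{-2}+\sigma^9L^{-11}\bigr)\le CIL^{-2}.
\]

The function $y\sqrt{1-y}$ is concave on $[0,1]$. Jensen's inequality for $H$ and for $G$ shows that
\[
E^*\bigl(S^*\sqrt{1-S^*}\bigr)\le I\sqrt{1-\alpha},\qquad E\bigl(S\sqrt{1-S}\bigr)\le I\bigl(\sqrt{1-\alpha}+e^{-L/2}\bigr).
\]
By part (a), therefore,
\[
\abs{Eh(S)-E^*h(S^*)}\le I\left(\frac{2\pi}\sigma\sqrt{1-\alpha}+C\frac{\log L}{L^2}\right).
\]
Here $2\pi/\sigma\le\pi^2/(2L)+CL^{-2}\log L$. It remains to divide by $M$. We have $E^*h(S^*)/M=\int h\,dH$, while \eqref{eq:pos} yields
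\begin{equation}\label{eq:normalize}
\abs{\int h\,dG-\frac{Eh(S)}M}\le\rho(c)\int y\,G(dy).
\end{equation}
The right-hand side is at most $2\alpha e^{-L}$, which completes the proof.
\end{proof}

\begin{cor}
We have $\bfU\in\mathcal D(\bfeta)$ if and only if $d_W(G,H)/\alpha\to0$ as $c\downarrow0$, uniformly over all pairs $(\mu,g)$ of level $c$.
\end{cor}

\begin{proof}
If $\bfU\in\mathcal D(\bfeta)$, combine Theorems \ref{thm:unif} and \ref{thm:main}. Conversely, the means of $G$ and $H$ differ by at most $d_W(G,H)$, so Theorem \ref{thm:mean} applies.
\end{proof}

Theorem \ref{thm:main} is uniform over all generators. If the generator is kept fixed, its continuity gives a slightly better rate.

\begin{prop}\label{prop:littleo}
If $\bfU\in\mathcal D(\bfeta)$, then
\[
d_W(G,H)=o\left(\frac1{\log(1/\rho(c))}\right)\qquad\text{as }c\downarrow0,
\]
uniformly over all pairs $(\mu,g)$ of level $c$.
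\end{prop}

\begin{proof}
If $\rho(c)=0$, then $G=H$ by Theorem \ref{thm:main}. Otherwise put $L:=\log(1/\rho(c))$, which tends to infinity by Theorem \ref{thm:unif}.

Let $\Xi$ be a function of a set that depends only on which of $k$ given points belong to the set. Suppose that $\abs\Xi\le1$ and $\Xi(\emptyset)=0$. By inclusion-exclusion, the indicator of each nonempty pattern on these points is a signed sum of at most $2^k$ indicators of hitting events. Hence \eqref{eq:hit} gives
\begin{equation}\label{eq:pattern}
\abs{E\Xi(A)-E^*\Xi(A^*)}\le4^kce^{-L}.
\end{equation}

Fix $\eps>0$. Cutting the ranges of both $t$ and $g(t)/c$ into short intervals, we obtain a Borel partition $T_1,\dots,T_N$ of $[0,1]$ and points $t_i\in T_i$ with $E\abs{g(t)Z_t-g(t_i)Z_{t_i}}\le\eps c$ for $t\in T_i$. The number $N$ is bounded in terms of $\eps$ and $\bfZ$ alone. For a Borel set $B$ put
\[
\bar B:=\bigcup_{i:\,t_i\in B}T_i,\qquad a(B):=\mu(B\setminus\bar B),\qquad b(B):=\mu(\bar B\setminus B),
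\]
so that $\mu(B)=\mu(\bar B)+a(B)-b(B)$. The $P^*$-measure of the event that exactly one of $t$, $t_i$ lies in $A^*$ equals $E\abs{g(t)Z_t-g(t_i)Z_{t_i}}$. From this and \eqref{eq:pattern} we get, for small $c$,
\begin{equation}\label{eq:ab}
E^*\bigl(a(A^*)+b(A^*)\bigr)\le\eps c,\qquad E\bigl(a(A)+b(A)\bigr)\le2\eps c.
\end{equation}

Extend $h\in\mathcal H$ continuously to $\R$ by constants. For $z\in[0,1]$ and $n\in\N$ there is a polynomial $q_z(a,b)$ of degree at most $n$ in each variable such that, on $[0,1]^2$,
\[
\abs{q_z}\le1,\qquad\abs{h(z+a-b)-q_z(a,b)}\le C\left(\frac{\sqrt{a+b}}n+\frac1{n^2}\right).
\]
This is Timan's pointwise form of Jackson's theorem \cite{timan63}. To obtain it, substitute $a=\sin^2(\xi/2)$ and $b=\sin^2(\zeta/2)$, and convolve in both variables with a Jackson kernel. This is an even trigonometric probability density of degree at most $n$ whose $j$-th absolute moment is $O(n^{-j})$ for $j=1,2$. Then use
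\[
\abs{\sin^2((\xi+x)/2)-\sin^2(\xi/2)}\le\abs{x\sin(\xi/2)}+x^2/4.
\]
An expansion in Chebyshev polynomials shows that the absolute values of the coefficients of $q_z$ sum to at most $C^n$.

Put $\Theta(B):=q_{\mu(\bar B)}(a(B),b(B))-q_0(0,0)$. Then $\Theta(\emptyset)=0$ and
\begin{equation}\label{eq:Theta}
\abs{h(\mu(B))-\Theta(B)}\le C\left(\frac{\sqrt{a(B)+b(B)}}n+\frac1{n^2}\right)1(B\ne\emptyset).
\end{equation}
Write each monomial as
\[
a(B)^ib(B)^j=\int\prod_{l\le i}1(s_l\in B\setminus\bar B)\prod_{l\le j}1(s_{n+l}\in\bar B\setminus B)\,d\mu^{2n}(s_1,\dots,s_{2n}).
\]
This represents $\Theta$ as an average of functions of $N+2n$ points that vanish at the empty set and are bounded by $C^n$. By \eqref{eq:pattern} we have $\abs{E\Theta(A)-E^*\Theta(A^*)}\le4^NC_0^nce^{-L}$ with an absolute constant $C_0>1$. Choose $n:=\lfloor L/(2\log C_0)\rfloor$.

Both $P(A\ne\emptyset)$ and $P^*(A^*\ne\emptyset)$ are at most $2mc$ for small $c$. From \eqref{eq:ab}, \eqref{eq:Theta} and the Cauchy--Schwarz inequality we conclude that
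\[
\frac{\abs{Eh(S)-E^*h(S^*)}}c\le C\frac{\sqrt{m\eps}}L+C\frac m{L^2}+4^Ne^{-L/2}.
\]
Since $M\ge c$ and $\eps$ is arbitrary, the assertion follows from \eqref{eq:normalize}.
\end{proof}

\section{Optimality of the Rate}\label{sec:opt}

The preceding bounds are sharp already in the setting of \eqref{eq:FH}. Throughout this section the margins are identical, $\mu=\lambda$ and $g\equiv c$. Then $H$ depends only on the generator, and $\alpha$ is the reciprocal of the generator constant. We fix a number $m>1$ and put
\[
\gamma_m:=\frac{\pi^2}{2m}\sqrt{1-\frac1m}.
\]
We first construct two generators with almost the same $D$-norm. As is usual in lower bounds for moment problems (see, for example, \cite{jmss23}), the starting point is a pair of distributions with interlacing atoms.

\begin{lemma}\label{lem:pair}
For all large $L$ there are generators $\bfZ^L$ and $\tilde\bfZ^L$, bounded by $2m$, with the following properties.
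\begin{itemize}
\item[(a)] The variables $Z_t^L$, $\tilde Z_t^L$, $t\in[0,1]$, all have the same distribution.
\item[(b)] For all $f:[0,1]\to[0,1]$ and $w>0$,
\[
\Bigl|P\Bigl(\sup_tf(t)Z_t^L>w\Bigr)-P\Bigl(\sup_tf(t)\tilde Z_t^L>w\Bigr)\Bigr|\le e^{-L}.
\]
\item[(c)] As $L\to\infty$, the generator constants $m_L$, $\tilde m_L$ tend to $m$, and the corresponding distributions $H_L$, $\tilde H_L$ satisfy $\liminf L\,d_W(H_L,\tilde H_L)\ge\gamma_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $u_*>0$ with $\ell(u_*)=1/m$. Put $\sigma:=4L/\pi+L^{2/3}$, $u_j:=j\pi/\sigma$ for $j\in\mathbb Z$, and
\[
\psi_k(u):=\exp\bigl(-\sqrt\sigma\,(u-u_*)^2\bigr)\tanh^{2k}u,\qquad k\ge0.
\]
We have $\abs{\tanh}\le1$ on the strip $\abs{\operatorname{Im}u}\le\pi/4$. Moving the path of integration to one of its edges shows that the Fourier transform satisfies $|\hat\psi_k(\xi)|\le Ce^{\sqrt\sigma-\pi\abs\xi/4}$. By Poisson's summation formula,
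\begin{equation}\label{eq:poisson}
\sum_{j\in\mathbb Z}(-1)^j\psi_k(u_j)=\frac\sigma\pi\sum_{l\in\mathbb Z}\hat\psi_k((2l+1)\sigma)=O\bigl(\sigma e^{\sqrt\sigma-\pi\sigma/4}\bigr)=o(e^{-L})
\end{equation}
uniformly in $k$.

Let $Q$ be the distribution of $\ell(u_j)$ when $j$ is drawn from the even integers with weights proportional to $\psi_0(u_j)$. Define $\tilde Q$ in the same way with the odd integers. Both normalizing sums exceed $1/2$ for large $L$. Using \eqref{eq:poisson} for $k$ and for $0$, we get
\begin{equation}\label{eq:close}
\sup_{k\ge0}\abs{\int(1-y)^k\,(Q-\tilde Q)(dy)}=o(e^{-L}).
\end{equation}
Under either choice, $u_j$ tends to $u_*$ in probability. For even $j>0$, the distance from $\ell(u_j)$ to the support of $\tilde Q$ is $\min_\pm\abs{\ell(u_j)-\ell(u_{j\pm1})}$. The distance to this support is a $1$-Lipschitz function, and therefore
\begin{equation}\label{eq:far}
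d_W(Q,\tilde Q)\ge\frac\pi\sigma\bigl(\abs{\ell'(u_*)}-o(1)\bigr)=\frac{\gamma_m-o(1)}L.
\end{equation}
The two means tend to $1/m<1$ and differ by $o(e^{-L})$. We mix the distribution having the smaller mean with the point mass at $1$, using a weight $o(e^{-L})$, so that both have the same mean $a$. This preserves \eqref{eq:close} and \eqref{eq:far}.

Now let $N\ge2$, and let $\varphi(x):=\min(1,Nx,N(1-x))$ on $[0,1]$. Draw $\xi$ from $Q$ and, given $\xi$, independent Bernoulli variables $B_1,\dots,B_N$ with success probability $\xi$. Let $\beta$ be the continuous $1$-periodic function with $\beta(t)=B_i\varphi(Nt-i+1)$ on $[(i-1)/N,i/N]$. With an independent $V$, uniform on $(0,1)$, put
\[
Z_t^L:=\frac{\beta(t+V)}q,\qquad q:=a\Bigl(1-\frac1N\Bigr).
\]
Define $\tilde\bfZ^L$ in the same way from $\tilde Q$. Every margin of either process is distributed as $B\varphi(V)/q$, where $B$ is a Bernoulli variable with mean $a$, independent of $V$. This proves (a). Since $\int_0^1\varphi=1-1/N$, both processes are generators.

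Given $V$, the event $\sup_tf(t)Z_t^L>w$ says that $B_i=1$ for some $i$ in an index set determined by $f$, $w$ and $V$. If this set has $k$ elements, the conditional probability is $1-\int(1-y)^k\,Q(dy)$. The same holds for $\tilde\bfZ^L$ and $\tilde Q$, with the same set. Thus \eqref{eq:close} implies (b), whatever $N$ is.

Put $\bar B:=N^{-1}\sum_iB_i$. Then $m_L=P(\bar B>0)/q$, and $\lambda(\bfZ^L>u)=\bar B(1-2qu/N)$ for $0<u<1/q$. As $N\to\infty$, we have $\bar B\to\xi>0$ almost surely, so $m_L\to1/a$ and $d_W(H_L,Q)\to0$. The same is true of $\tilde m_L$ and $d_W(\tilde H_L,\tilde Q)$. A sufficiently large $N=N(L)$ now gives (c) by \eqref{eq:far}, as well as the bound $1/q\le2m$.
\end{proof}

\begin{theorem}\label{thm:sharp}
\mbox{}
\begin{itemize}
\item[(i)] For each $m>1$ there are continuous processes $\bfY^{(n)}$ and levels $c_n\to0$ with the following properties. The copula process of $\bfY^{(n)}$ is in the functional domain of attraction of a MSP, and the generator constants tend to $m$. The remainders satisfy $0<\rho_n(c_n)\to0$, and the distributions $G_n$, $H_n$ at level $c_n$ satisfy
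\[
\lim_{n\to\infty}d_W(G_n,H_n)\log\frac1{\rho_n(c_n)}=\frac{\pi^2}{2m}\sqrt{1-\frac1m}.
\]
\item[(ii)] For each positive function $\eps(c)$ that tends to zero as $c\downarrow0$ there is one continuous process with $\rho(c)=O(c)$ such that
\[
d_W(G,H)\ge\frac{\eps(c)}{\log(1/c)}
\]
along a sequence of levels $c\downarrow0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $b:=2m$; for (ii) any $m>1$ will do. Take a finite or infinite sequence of large numbers $L_j$ such that $c_j:=e^{-L_j/2}$ satisfies $bc_1\le1$ and $bc_{j+1}\le c_j^2$. The intervals $(c_j^2,bc_j]$ are then disjoint. Let $J$ be a random index with $P(J=j)=\nu_j$, and let $W$, $W'$ be uniform on $(0,1)$. These variables and the generators from Lemma \ref{lem:pair} are taken to be independent. Put
\[
\bfZ:=\bfZ^{L_J},\qquad
\bfX:=\begin{cases}\tilde\bfZ^{L_J}&\text{if }c_J^2<W\le bc_J,\\ \bfZ^{L_J}&\text{otherwise,}\end{cases}\qquad
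\bfY:=\max\Bigl(\frac\bfX W,W'\Bigr).
\]
Then $\bfZ$ is a generator with constant $\bar m:=\sum_j\nu_jm_{L_j}\le b$.

By part (a) of Lemma \ref{lem:pair}, $X_t$ is independent of $W$, and its distribution does not depend on $t$. So $\bfY$ has identical continuous margins $F$, and $1-F(s)=1/s$ for $s\ge b$. For $x\le1/b$ it follows that $U_t>1-x$ if and only if $xX_t>W$. For $0\le f\le c\le1/b$ we therefore have
\[
p(f)=\sum_j\nu_j\int_0^{b\norm f_\infty}P\Bigl(\sup_tf(t)X_t>w\Bigm|J=j,\,W=w\Bigr)\,dw.
\]
The same formula with $\bfZ$ in place of $\bfX$ gives $\norm f_D$. The $j$-th integrands coincide unless $c_j^2<bc$, and by part (b) they differ by at most $c_j^2$. Hence
\begin{equation}\label{eq:rhoex}
\rho(c)\le b\min(bc,c_1^2),\qquad c\le1/b.
\end{equation}
In particular, $\bfU$ is in the functional domain of attraction of the MSP with generator $\bfZ$.

Consider the level $c_j$ and let $h\in\mathcal H$. We have $S=\lambda(c_j\bfX>W)$, which vanishes if $W>bc_j$. On the event $c_j^2<W\le bc_j$, the process $\bfX$ equals $\tilde\bfZ^{L_j}$ if $J=j$, and $\bfZ$ otherwise. The remaining event $W\le c_j^2$ has probability $c_j^2$. Integration over $W$ thus yields
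\[
\abs{\frac{Eh(S)-E^*h(S^*)}{c_j}-\nu_j\left(\tilde m_{L_j}\int h\,d\tilde H_{L_j}-m_{L_j}\int h\,dH_{L_j}\right)}\le2c_j.
\]
Part (b) with $f\equiv1$ gives $\abs{\tilde m_{L_j}-m_{L_j}}\le bc_j^2$. Using $M=c_j\bar m$, \eqref{eq:normalize} and \eqref{eq:rhoex}, we arrive at
\begin{equation}\label{eq:lower}
d_W(G,H)\ge\frac{\nu_jm_{L_j}}{\bar m}\,d_W(H_{L_j},\tilde H_{L_j})-2b^2c_j.
\end{equation}

For (i), take a sequence with the single term $L_1=n$. Then \eqref{eq:lower} gives $d_W(G,H)\ge(\gamma_m-o(1))/n$ at the level $e^{-n/2}$. The remainder at this level is at most $be^{-n}$ by \eqref{eq:rhoex}, and it is positive because $G\ne H$. So the lower limit in (i) is at least $\gamma_m$. Theorem \ref{thm:main} supplies the matching upper limit.

For (ii), take $\nu_j=2^{-j}$, $j\in\N$. If $L_j$ is large enough, the right-hand side of \eqref{eq:lower} is at least
\[
\frac{2^{-j}\gamma_m}{2bL_j}=\frac{2^{-j}\gamma_m}{4b\log(1/c_j)}.
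\]
Choose the $L_j$ successively so large that, in addition, $\eps(c_j)\le2^{-j}\gamma_m/(4b)$.
\end{proof}

\begin{rem}\upshape
In a spectral $\delta$-neighborhood of a generalized Pareto process, the mean sojourn time and the fragility index have relative error $O(c^\delta)$ by Theorem \ref{thm:mean}. The sojourn time distribution has error $o(1/\log(1/c))$ by Proposition \ref{prop:littleo}, and Theorem \ref{thm:sharp} (ii) shows that no better rate holds throughout such a neighborhood.
\end{rem}

\section{Excursion Time}\label{sec:exc}

The remaining excursion time at $t_0$ is the time for which the process stays above the threshold after $t_0$ without interruption. Falk and Hofmann \cite[Proposition 5.1]{fh12} computed its limit distribution under a condition on the survivor function of the process. For a constant threshold, the limiting conditional probability that it exceeds $u$ is $E(\min_{t_0\le t\le t_0+u}Z_t)$. In contrast to sojourn times, this formula does not follow from $\bfU\in\mathcal D(\bfeta)$.

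The example below has a narrow dip at a random location. Aulbach et al.\ \cite{afh13} used such a dip to separate the two modes of convergence for general sequences of processes. We tie its width to the height of the path, so that it persists in the maxima of independent copies of a single process.

\begin{exam}\upshape
Let $W$ and $V$ be independent and uniform on $(0,1)$, let $d(t)$ be the distance from $t-V$ to the nearest integer, and put
\[
Y_t:=\min\left(\frac1W,\frac{d(t)}{W^2}\right),\qquad t\in[0,1].
\]
Each $d(t)$ is uniform on $(0,1/2)$. Hence $\bfY$ has identical continuous margins $F$, and
\[
1-F(s)=\int_0^{1/s}(1-2sw^2)\,dw=\frac1s-\frac2{3s^2},\qquad s\ge2.
\]
If $x:=\norm g_\infty=1-F(s)$ is small, then $x\le p(g)\le P(W<1/s)=x+O(x^2)$. So $\rho(c)=O(c)$ for the generator $\bfZ\equiv1$. Thus $\bfU\in\mathcal D(\bfeta)$, where $\bfeta$ has constant paths.

The above formula would now say that the remaining excursion time at $t_0=0$ exceeds $1/2$ with limiting probability one. But $Y_V=0$, so this conditional probability is at most
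\[
\frac{P(V\ge1/2,\ W<1/s)}{1-F(s)}\to\frac12\qquad\text{as }s\to\infty.
\]

Next take independent copies $\bfU^{(i)}$, built from $(W_i,V_i)$, and put $\bfeta_n:=n(\max_{i\le n}\bfU^{(i)}-1)$. With probability $(1-4/n)^{n-1}\to e^{-4}$, one of the $W_i$ is less than $1/n$ and all the others exceed $4/n$. On this event, the maximum of $\bfeta_n$ is at least $n(F(n)-1)\ge-1$. Its value at the corresponding point $V_i$ is at most $n(F(n/4)-1)=-4+o(1)$. Hence $\bfeta_n$ does not converge weakly in $C[0,1]$, since the only possible limit $\bfeta$ has constant paths. The functional domain of attraction is therefore strictly larger than that of de Haan and Lin \cite{dhl01}, which settles the question in \cite[Section 2]{afhz15}.
\end{exam}

\begin{thebibliography}{99}

\bibitem{afh13}
\textsc{Aulbach, S., Falk, M.}, and \textsc{Hofmann, M.} (2013).
On max-stable processes and the functional $D$-norm.
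\textit{Extremes} \textbf{16}, 255--283. arXiv:1107.5136.

\bibitem{afhz15}
\textsc{Aulbach, S., Falk, M., Hofmann, M.}, and \textsc{Zott, M.} (2015).
Max-stable processes and the functional $D$-norm revisited.
\textit{Extremes} \textbf{18}, 191--212. arXiv:1303.2452.

\bibitem{berm82}
\textsc{Berman, S.~M.} (1982).
Sojourns and extremes of stationary processes.
\textit{Ann. Probab.} \textbf{10}, 1--46.

\bibitem{boas54}
\textsc{Boas, R.~P.} (1954).
\textit{Entire Functions}. Academic Press, New York.

\bibitem{dhlm23}
\textsc{D\c{e}bicki, K., Hashorva, E., Liu, P.}, and \textsc{Michna, Z.} (2023).
Sojourn times of Gaussian and related random fields.
\textit{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{20}, 249--289.

\bibitem{dr15}
\textsc{Dombry, C.}, and \textsc{Ribatet, M.} (2015).
Functional regular variations, Pareto processes and peaks over threshold.
\textit{Stat. Interface} \textbf{8}, 9--17.

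\bibitem{duren70}
\textsc{Duren, P.~L.} (1970).
\textit{Theory of $H^p$ Spaces}. Academic Press, New York.

\bibitem{fh12}
\textsc{Falk, M.}, and \textsc{Hofmann, M.} (2012).
Sojourn times and the fragility index.
\textit{Stochastic Process. Appl.} \textbf{122}, 1110--1128. arXiv:1107.5696.

\bibitem{ft12}
\textsc{Falk, M.}, and \textsc{Tichy, D.} (2011).
Asymptotic conditional distribution of exceedance counts: Fragility index with different margins.
arXiv:1108.0853.

\bibitem{fdh14}
\textsc{Ferreira, A.}, and \textsc{de Haan, L.} (2014).
The generalized Pareto process; with a view towards application and simulation.
\textit{Bernoulli} \textbf{20}, 1717--1737.

\bibitem{gelhv07}
\textsc{Geluk, J.~L., de Haan, L.}, and \textsc{de Vries, C.~G.} (2007).
Weak \& strong financial fragility.
Tinbergen Institute Discussion Paper TI 2007-023/2.

\bibitem{dhl01}
\textsc{de Haan, L.}, and \textsc{Lin, T.} (2001).
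On convergence toward an extreme value distribution in $C[0,1]$.
\textit{Ann. Probab.} \textbf{29}, 467--483.

\bibitem{jmss23}
\textsc{Jin, Y., Musco, C., Sidford, A.}, and \textsc{Singh, A.~V.} (2023).
Moments, random walks, and limits for spectrum approximation.
arXiv:2307.00474.

\bibitem{kv17}
\textsc{Kong, W.}, and \textsc{Valiant, G.} (2017).
Spectrum estimation from samples.
\textit{Ann. Statist.} \textbf{45}, 2218--2247.

\bibitem{nagy53}
\textsc{Sz.-Nagy, B.} (1953).
\"Uber die Ungleichung von H.~Bohr.
\textit{Math. Nachr.} \textbf{9}, 255--259.

\bibitem{timan63}
\textsc{Timan, A.~F.} (1963).
\textit{Theory of Approximation of Functions of a Real Variable}. Pergamon Press, Oxford.

\end{thebibliography}

\end{document}
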